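\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,hmargin=1.2in,vmargin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\x}{\times}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{{\mathbb{CP}}{}^{2}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\Kb}{\overline{K3}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\SW}{\mathrm{SW}}

\title{Small exotic 4-manifolds with positive signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Baykur's theorem on exotic $4$--manifolds with signature zero to all positive signatures, in both parities. A closed simply connected smooth $4$--manifold with $b_2^+$ odd and $\sigma>0$ has infinitely many irreducible smooth structures that are symplectic, and infinitely many that are not, provided that $\eu\ge4\sigma+29$ in the nonspin case and $\eu\ge\frac92\sigma+16$ in the spin case. The examples come from gluing a blown-up abelian surface to itself along a curve with normal crossings.
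\end{abstract}

\maketitle

\section{Introduction}

Baykur recently proved that for odd $m\ge3$ the manifolds $\#_m(S^2\x S^2)$ and $\#_m(\CP\#\CPb)$ each have two infinite families of irreducible smooth structures, one symplectic and one nonsymplectic~\cite{Baykur}. Symplectic exotic copies with $m=1$ have since appeared in~\cite{Pencils}. This leaves no odd $m$ on the line of signature zero, and the next case is the region between that line and the Bogomolov--Miyaoka--Yau line $\eu=3\sigma$. Nonspin examples there were built by Akhmedov, Hughes, D.~Park, Sakall{\i} and Yeung~\cite{AHP,AS,ASY}, down to $\#_{19}\CP\#_{17}\CPb$ for signature two.\ The spin examples of~\cite{APspin,RU,FHP} are much larger, although those of~\cite{RU,FHP} approach the line $\eu=3\sigma$ asymptotically. Here we show that the conclusion of Baykur's theorem holds for every positive signature under an explicit linear bound with a small constant term.

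\begin{mainthm}\label{thm:main}
Let $M$ be either
\begin{enumerate}
\item[(i)] $\#_m\CP\#_n\CPb$, where $m>n$, $m$ is odd and $5n\ge3m+27$, or
\item[(ii)] $\#_r\Kb\,\#_n(S^2\x S^2)$, where $r\ge1$, $r+n$ is odd and $n\ge25r+7$.
\end{enumerate}
Then $M$ is homeomorphic to infinitely many pairwise nondiffeomorphic irreducible symplectic $4$--manifolds. It is also homeomorphic to infinitely many pairwise nondiffeomorphic irreducible $4$--manifolds that are not symplectic with either orientation.
\end{mainthm}

\noindent The two bounds say $\eu\ge4\sigma+29$ and $\eu\ge\frac92\sigma+16$. The first spin case is $\Kb\#_{32}(S^2\x S^2)$, with $b_2^+=51$. Corollary~\ref{cor:smaller} adds three series below the bound in (i), one of which starts at $\#_{13}\CP\#_{11}\CPb$.

The usual source of positive signature is a closed surface of general type, whose fundamental group is then killed by a sum along a surface of high genus. We start instead from a blown-up abelian surface, which has negative signature, and gain signature in the gluing. The components of a normal crossing curve are glued to one another in pairs, so that its double points come together in cycles. Cycles of length three give Symington's $3$-fold sum~\cite{Sym}; see~\cite{TMZ} for the general theory of such smoothings, and~\cite{Mumford} for a self-glued surface in the construction of a fake projective plane. We also use long cycles whose moment images wind several times around the origin, and these make the construction efficient. The gluing is described in Section~\ref{sec:construction}. In Section~\ref{sec:two} we apply it to covers of an arrangement of six elliptic curves, taken from Holzapfel's Gaussian analogue~\cite{Holzapfel} of an example of Hirzebruch~\cite{Hirzebruch}. The fundamental groups we get are normally generated by a single torus. In Section~\ref{sec:proof} we kill them by sums with the small manifolds of~\cite{Baykur,ABBKP,BK}, and obtain the infinite families by knot surgery as in~\cite{Baykur}.

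The statement one would like has $\eu\ge3\sigma$ in place of our bounds, and we do not reach it. Nor do we treat the case where $b_2^+$ and $b_2^-$ are both even.

\subsection*{Conventions}
The Euler characteristic and signature are $\eu$ and $\sigma$, the canonical class of $X$ is $K_X$, and a bar over a manifold reverses its orientation. A surface is \emph{essential} if its rational homology class is nonzero. An element \emph{dies} in a group if its image there is trivial, which does not depend on base points. Fiber sums are those of~\cite{Gompf}.

\section{The construction}\label{sec:construction}

Let $W$ be a blow-up of an abelian surface, and let $D\subset W$ be a connected reducible curve with smooth components and normal crossings. We call its double points \emph{corners} and put $W^\circ=W\setminus D$. Divide the components of $D$ into pairs $s^-,s^+$ of equal genus, indexed by \emph{letters} $s$. For the inverse letter $\bar s$ set $\bar s^{\pm}=s^{\mp}$. A point of $s^+\cap t^-$ is a corner of \emph{type} $st$, so $st$ and $\bar t\bar s$ are the same type.

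A \emph{pattern} is a list of cyclic words, called \emph{faces}, together with a type-preserving bijection between their pairs of consecutive letters and the corners of $D$. Each occurrence of a letter carries an integer \emph{weight}, subject to two conditions.
\begin{enumerate}
\item[(P1)] If a face $s_1\cdots s_\ell$ has weights $a_1,\dots,a_\ell$, there are vectors $v_i\in\Z^2$, indexed modulo $\ell$, with $\det(v_i,v_{i+1})=1$ and $v_{i-1}+a_iv_i+v_{i+1}=0$.
\item[(P2)] The weights of all occurrences of $s$ and $\bar s$ add up to $-(s^-)^2-(s^+)^2$.
\end{enumerate}
Condition (P1) says that the matrices $L(a_i)=\left(\begin{smallmatrix}0&-1\\1&-a_i\end{smallmatrix}\right)$ have product $I$. The \emph{group of the pattern} has the letters as generators and the faces as relators.

An occurrence of $s$ or $\bar s$ sits between a corner on $s^-$ and a corner on $s^+$. This matches the corners of the two curves, and we choose an orientation preserving diffeomorphism $\psi_s\colon s^-\to s^+$ realizing the matching. Suppose $W$ has a K\"ahler form that is \emph{balanced}, meaning that paired curves have equal areas. After a small isotopy of $D$ its components meet symplectically orthogonally~\cite[Lemma~2.3]{Gompf}. After an isotopy, $\psi_s$ preserves area and is standard in Darboux coordinates near the corners.

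We now build the region $N$ that will replace a neighborhood of $D$. For each face, glue the cones spanned by $v_i,v_{i+1}$ cyclically along their boundary rays. The result is a plane $\Pi$ with a branched covering $p\colon\Pi\to\R^2$ of degree less than $\ell/2$. In particular $p$ is a diffeomorphism if $\ell\le4$. With angle coordinates $q$ on $T^2$, the closed form
\[
\omega=dp_1\wedge dq_1+dp_2\wedge dq_2
\]
on $\Pi\x T^2$ is symplectic away from the \emph{central torus} $\{0\}\x T^2$, and everywhere if $\ell\le4$. The \emph{face piece} is the part over a thin neighborhood of short initial segments of the rays.

For each letter, identify $s^-$ with $s^+$ by $\psi_s$ and remove small disks around the corners to get a surface $C_s$. The \emph{letter piece} is $C_s\x S^1\x(-\epsilon,\epsilon)$, with the area form of $C_s$ plus $d\tau\wedge d\theta$, where $\theta\in S^1$ and $|\tau|<\epsilon$. Each boundary collar of $C_s$ has action-angle coordinates $(\rho,\vartheta)$ and corresponds to a ray $v=v_i$ of some face. Let $v^+$ and $v^-$ be the neighboring rays on the sides of $s^+$ and $s^-$. Choose an integer $b$, put $u=v^+-bv$, and attach the letter piece to the face piece by the symplectomorphism
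\begin{equation}\label{eq:attach}
p=\rho v+\tau u,\qquad \vartheta=v\cdot q,\qquad\theta=u\cdot q .
\end{equation}
This defines $N$. Its \emph{wall} consists of the levels $\tau=0$ and the points over the rays.

Cut $N$ along the wall and collapse the $\theta$-circles on both sides. The cone spanned by $v_i,v_{i+1}$ gives a neighborhood of the origin in $\C^2$, and a letter piece gives two copies of $C_s\x D^2$. So we get a symplectic plumbing with the same graph, genera and areas as $D$. By the usual rule for an edge of a moment polygon, the curve on the side $\tau>0$ has square $\sum b$, summed over the collars of $C_s$. Since $v^-=-u+(-a_i-b)v$, the other curve has square $\sum(-a_i-b)$. By (P2) we can choose the integers $b$ so that these are the squares of $s^+$ and $s^-$. The neighborhood theorem for orthogonal configurations~\cite{Sym,GS} then identifies the plumbing, after shrinking, with a neighborhood $\nu D$. The complement of the wall becomes $\nu D\setminus D$, and
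\[
U=W^\circ\cup N
\]
is a closed oriented $4$--manifold. It has a closed $2$-form $\omega$ which is nondegenerate except possibly on the central tori of the faces with $\ell>4$.

The circle of $T^2$ annihilated by $v_i$ is freely homotopic in $U$, up to orientation, to the meridians of both $s_i^-$ and $s_i^+$. We call it the \emph{meridian of $s_i$}. It is the quarter turn of $v_i$, so we have the following rule.
\begin{enumerate}
\item[$(*)$] If the meridians of $s_i$ and $s_j$ die and $v_i,v_j$ form a basis of $\Z^2$, then the meridians of all letters of that face die. This always applies when $j=i+1$.
\end{enumerate}

\begin{lemma}\label{lem:numbers}
We have $\eu(U)=\eu(W)-\eu(D)$ and $3\sigma(U)=3\sigma(W)-\sum_{C\subset D}C^2$.
\end{lemma}

\begin{proof}
The pieces of $N$ and their overlaps have circle factors, which gives the first formula. The tangent bundle is $TC_s\oplus\langle\partial_\tau,\partial_\theta\rangle$ on a letter piece, and is framed by $\partial_p,\partial_q$ on a face piece away from its center. The same descriptions extend $TW^\circ$ across $D$. The extension is the logarithmic tangent bundle $\mathcal T=T_W(-\log D)$, which has $c_1=-(K_W+D)$ and $c_2=\eu(W^\circ)$.

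Choose a connection on $TC_s$ that is trivial in the coordinates $(\rho,\vartheta)$ on the collars, and one on $T\Pi$ that is trivial in the coordinates $p$ outside a small disk. Add the trivial connection in the remaining directions. As~\eqref{eq:attach} is linear, we get a connection on $TN$, and a connection on $\mathcal T|_{\nu D}$ that agrees with it near $\partial\nu D$. Both curvatures are locally pulled back from surfaces, so both Pontryagin forms vanish. Extending over the rest of $W^\circ$ gives
\[
3\sigma(U)=p_1(\mathcal T)[W]=(K_W+D)^2-2\eu(W^\circ).
\]
By adjunction the right side is $3\sigma(W)-\sum C^2$.
\end{proof}

A \emph{rim torus} is $\gamma\x S^1\x\{0\}$ for a simple closed curve $\gamma\subset C_s$. A \emph{crossing annulus} is $\delta\x(-\epsilon,\epsilon)$ for a loop $\delta$ in $C_s\x S^1$. Fix a rim torus $R$ over a nonseparating curve away from the collars. Let $H_R$ be the quotient of $H_1(W^\circ;\Q)$ by the boundaries of the crossing annuli that miss $R$. The annuli over the collars identify the maps $H_1(T^2)\to H_R$ given by the different cones of a face, so $(*)$ is valid in $H_R$.

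\begin{lemma}\label{lem:essential}
If $H_R=0$, then $R$ is essential in $U$. So is the central torus of any face whose omission leaves the group of the pattern finite.
\end{lemma}

\begin{proof}
Let $S$ be a rational $2$-cycle in $N$ relative to its boundary. Since $H_R=0$, we can add crossing annuli that miss $R$ and the central tori until its boundary bounds in $W^\circ$. So $S$ closes up in $U$ with the same intersection numbers with these tori. For $R$, let $S$ be a crossing annulus that meets it once.

A face as in the statement has nonzero coefficient in some linear combination of faces with exponent sum zero in every letter. Take the same combination of the disks in $\Pi\x\{0\}$. These enter each letter piece in arcs $\{\mathrm{pt}\}\x(-\epsilon,\epsilon)$ whose signed count is zero. Joining the arcs by strips gives a relative cycle $S$ with nonzero intersection with the given central torus.
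\end{proof}

\begin{prop}\label{prop:symplectic}
Suppose that $R$ and the central tori of all faces with $\ell>4$ are essential. Then $U$ has a symplectic form for which these tori are symplectic. It is minimal if in addition $K_W+D$ is nef and $\sigma(U)>1$.
\end{prop}

\begin{proof}
We adapt Gompf's perturbation of Lagrangian tori~\cite[Lemma~1.6]{Gompf}. Choose a closed $2$-form $\eta$ that restricts to an area form on $R$ and is a nonzero constant multiple of $dq_1\wedge dq_2$ near each of the central tori in question. In each of these neighborhoods let $\beta$ be the pullback of a bump $2$-form on $\Pi$, with its sign chosen so that $\beta\wedge\eta$ is nonnegative, and positive on the central torus. There $\omega\wedge\beta=\omega\wedge\eta=0$, so
\[
(\omega+\lambda(\beta+\eta))^2=\omega^2+2\lambda^2\beta\wedge\eta>0 .
\]
Elsewhere $\omega$ is nondegenerate. Thus $\omega+\lambda(\beta+\eta)$ is the required form for small $\lambda>0$.

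Suppose $E$ is the class of a symplectic $(-1)$-sphere. Since $b_2^+(U)>1$, both $K_U$ and $K_U-2E$ are basic classes~\cite{Taubes}. By the adjunction inequality, $E$ has intersection number zero with every embedded torus of square zero. Represent $E$ by a cycle missing all central tori. It meets each $C_s\x S^1\x\{0\}$ in a $1$-cycle. The projection of this to $C_s$ has zero intersection with every closed curve, as we see from the rim tori, so it is homologous to a sum of boundary curves. We may therefore assume that the cycle crosses the wall only along circles in tori $\{\mathrm{pt}\}\x T^2$ of the face pieces, away from their centers.

Cut along these circles and cap both sides with disks in the balls around the corners of $D$. This gives a class $E_W\in H_2(W)$. The primitive $p\cdot dq$ of $\omega$ extends over these balls, so the areas of the caps cancel in pairs. The section $\partial_{q_1}\wedge\partial_{q_2}$ trivializes the anticanonical bundle of $U$ along the circles, and extends over the balls with a simple zero along $D$. Hence, if $\kappa$ is the K\"ahler class used in the construction,
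\[
\kappa\cdot E_W=[\omega]\cdot E,\qquad (K_W+D)\cdot E_W=K_U\cdot E=-1 .
\]
The balanced K\"ahler forms are a convex set, and the construction can be done continuously along a segment of them. Exceptional classes persist under deformation. Letting $\lambda\to0$, we get $\kappa\cdot E_W\ge0$ for every balanced K\"ahler class $\kappa$. Now $K_W+D$ has degree $-\eu(C_s)$ on both $s^-$ and $s^+$. As it is nef, it is a limit of balanced K\"ahler classes, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:spin}
Suppose that $K_W+D$ is divisible by two and $\sigma(U)$ is divisible by $16$. Then we can change the maps $\psi_s$, without changing the induced maps $H_1(s^-)\to H_1(s^+)$, so that $U$ is spin.
\end{lemma}

\begin{proof}
The bundle $\mathcal T$ has a spin structure, which restricts to one on $W^\circ$. Near a corner it is the structure given by the frame $\partial_p,\partial_q$. Along $s^-$ and $s^+$ it is induced by two spin structures on $C_s$, each nonbounding on every boundary circle. These differ by a class in $H^1(s^-;\Z_2)$.

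Recall that the Dehn twist along a curve $\gamma$ fixes a spin structure that is nonbounding on $\gamma$, and adds the Poincar\'e dual of $\gamma$ to one that is bounding on $\gamma$. This also holds for spin structures relative to the boundary. Pushing a corner around a simple closed curve is a product of opposite twists along two curves, exactly one of which is bounding. So pushes realize every class in $H^1(s^-;\Z_2)$, and we use them to match the two structures. We obtain a spin structure on the complement of the central tori. Call a face \emph{bad} if it does not extend over the central torus. It then induces the Lie group structure on the surrounding $3$-torus.

A curve in $C_s$ that encloses exactly two corners is bounding. Twisting along it preserves the spin structure of $C_s$ and changes the sign of the spin gluing at these two corners only. So it switches both corresponding faces between good and bad, if they are distinct. As $D$ is connected, we can arrange that at most one face is bad. If one is, replace the neighborhood of its central torus by the exterior of a fiber in the elliptic surface $E(1)$. This exterior is spin and induces the Lie group structure on its boundary. We get a closed spin manifold of signature $\sigma(U)-8$, contrary to Rokhlin's theorem.
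\end{proof}

\section{The two families}\label{sec:two}

Let $\Lambda=\Z[i]^2$. In $\C^2/\Lambda$ consider the six elliptic curves through the origin with directions
\begin{equation}\label{eq:six}
(1,0),\ (1,1-i);\qquad (0,1),\ (1+i,1);\qquad (1,1),\ (i,1).
\end{equation}
The curves with directions $u,u'$ meet in $|\det(u,u')|^2$ points. This number is two within each of the three couples displayed, and one otherwise. The second common point of a couple is $u/(1+i)$, and these three points are distinct. So the arrangement has one sixfold point and three nodes. The class $u\wedge iu$ of a curve is a linear function of the Hermitian matrix $uu^*$, and the three couples give the same sum of matrices. Hence they have the same total class $H$, which is ample and has degree two on each curve.

Given a surjection $\varphi\colon\Lambda\to\Z$, put $V=\varphi^{-1}(k\Z)$. The origin has preimages $o_j$ in the $k$-fold cover $\C^2/V$, indexed by the value $j\in\Z_k$ of $\varphi$. We blow them all up and write $E_j$ for the exceptional curves. The fundamental group of the resulting surface is $V$, and the group of an elliptic curve with direction $u$ is $V\cap\C u$. For a pair of elliptic curves $s^\pm$ write $A_s$ for the isomorphism of these groups induced by $\psi_s$. It can be any orientation preserving isomorphism, so it can send a given primitive vector to any other.

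In both families below, every exceptional curve of $W$ outside $D$ is a $(-1)$-curve that meets $D$, and every sphere in $D$ has six corners. So $K_W+D$ is effective and has nonnegative degree on each of its components, and it is therefore nef.

We will compute fundamental groups in three steps. Let $T$ be a central torus and $G$ a quotient of $\pi_1(U\setminus T)$. First we use $(*)$ to show that all meridians die in $G$, so that $\pi_1(W^\circ)\to G$ factors through $V$. Next, the crossing annuli show that a vector $v$ dies if and only if $A_sv$ does, and we use this to kill $V$. Finally, by van Kampen's theorem $\pi_1(U\setminus T)$ is generated by $\pi_1(W^\circ)$ and one loop through each letter piece. Each face other than that of $T$ gives a relator, which is its word with elements of $\pi_1(W^\circ)$ inserted. So $G$ is a quotient of the group of the pattern with the face of $T$ omitted.

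\begin{prop}\label{prop:odd}
For every positive $k\equiv3\pmod4$ there is a minimal symplectic $4$--manifold $U_k$ with $\eu=4k+9$ and $\sigma=k$. It contains disjoint symplectic tori $R,T$ of square zero such that a primitive circle on $R$ normally generates $\pi_1(U_k\setminus T)$.
\end{prop}

\begin{proof}
Take $\varphi(\xi_1,\xi_2)=\operatorname{Im}(\xi_1+\xi_2)$. On the lattice of each curve in~\eqref{eq:six} it has image $\Z$ or $2\Z$. As $k$ is odd, all six curves have connected preimages, whose proper transforms have square $-k$. Label them by their directions:
\[
\begin{array}{cccccc}
x^-&x^+&y^-&y^+&z^-&z^+\\
(1,0)&(0,1)&(1+i,1)&(1,1)&(i,1)&(1,1-i).
\end{array}
\]
Blow up one more general point of $E_0$ to obtain $W$. Let $c^+$ be the proper transform of $E_0$, let $c^-=E_1$, and let $D$ be the union of these eight curves. Small blow-ups of the pullback of $H$, with sizes chosen so that $c^+$ and $c^-$ have equal areas, give a balanced K\"ahler form.

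There are $k$ corners of each of the types $xy,yz,zx$. For $s=x,y,z$ there is one corner of each of the types $cs,\bar cs,sc,s\bar c$. The following faces use every corner once.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
\text{faces}&\text{weights}\\ \hline
xyz,\quad cxy,\quad cyz,\quad \bar czx&(1,1,1)\\
\bar c\,x\,y\,\bar c\,y\,z\,\bar c\,\bar x\,\bar z&(1,2,1,0,2,0,-1,1,3)\\
(xyz)^4,\ \text{taken }(k-3)/4\text{ times}&(1,3,1,3,\dots,1,3)
\end{array}
\]
The weights of $c$ add up to $3$, and those of each of $x,y,z$ to $6+8(k-3)/4=2k$. This is (P2). For (P1), note that $L(1)$ has order three and $L(1)L(3)$ has order six. For the face of length nine the vectors $v_1,\dots,v_9$ are
\[
(0,1),\ (-1,-1),\ (2,1),\ (-1,0),\ (-2,-1),\ (5,2),\ (2,1),\ (-3,-1),\ (1,0).
\]
Let $T$ be the central torus of this face. The first three triangles give $x=z=c$, and the fourth then gives $c=1$. So the triangles alone kill the group of the pattern. Lemma~\ref{lem:numbers} gives
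\[
\eu=(k+1)-(4-3k-12)=4k+9,\qquad 3\sigma=-3(k+1)+6k+3=3k .
\]

Choose the gluing maps so that
\[
A_x(1,0)=(0,1),\quad A_y(3+i,2-i)=(1,1),\quad A_z(1+i,1-i)=(k,k-ki).
\]
All six vectors are primitive in the groups of the appropriate curves. The last has $\varphi=-k$ and the others have $\varphi=0$. Let $R$ be the rim torus over a curve $\gamma\subset C_x$ in the class $(1,0)$.

The last exceptional curve meets $D$ only once, on $c^+$. So the meridian of $c$ is trivial in $\pi_1(W^\circ)$. In the face of length nine, which contains every letter, $\bar c$ occurs at the basis $v_1,v_4$. By $(*)$ all meridians die, both in $H_R$ and in $\pi_1(U_k\setminus T)$.

Hence $H_R$ is a quotient of $V\otimes\Q$ in which $v=A_sv$ for $s=y,z$, and also for $s=x$ and $v=(1,0)$. The three prescribed values give the relations $(1,-1)$, $(2+i,1-i)$ and a vector with $\varphi\ne0$. Together with $(1,1)$ these form a basis of $V\otimes\Q$. Composing $A_y$ with the Dehn twist along $(1,1)$ keeps its prescribed value, and changes $v-A_yv$ by $\pm(1,1)$ for a complementary basis vector $v$. So $H_R=0$ for at least one of these two choices of $A_y$, which we fix. Lemma~\ref{lem:essential} and Proposition~\ref{prop:symplectic} now give a minimal symplectic structure with $R$ and $T$ symplectic.

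Let $G$ be the quotient of $\pi_1(U_k\setminus T)$ by the circle $\gamma\x\{\mathrm{pt}\}\subset R$. Then $(1,0)$ dies, hence so do $(0,1)$, $(1,1)$ and $(3+i,2-i)$. These generate $\ker\varphi$. Thus $(1+i,1-i)$ dies, and with it $(k,k-ki)$. So $V$ dies, and the four triangles give $G=1$.
\end{proof}

To make $K_W+D$ even, we need an odd number of curves through each $o_j$ with $E_j$ outside $D$. We achieve this by discarding most of one of the six curves.

\begin{prop}\label{prop:even}
For every $r\ge1$ there is a spin symplectic $4$--manifold $U'_r$ with $\eu=72r+8$ and $\sigma=16r$. It contains disjoint symplectic tori $R,T$ of square zero such that $\pi_1(R)$ normally generates $\pi_1(U'_r\setminus T)$.
\end{prop}

\begin{proof}
Take $k=24r-4$ and $\varphi(\xi_1,\xi_2)=\operatorname{Re}\xi_2-\operatorname{Im}\xi_2$, and let $W$ be the blow-up at the points $o_j$. The last four curves in~\eqref{eq:six} have connected preimages. Call their proper transforms $x^-,x^+,y^-,y^+$, in that order. The curve with direction $(1,1-i)$ has two lifts, $h^-$ through the even points $o_j$ and $h^+$ through the odd ones, whose proper transforms have square $-k/2$. The curve with direction $(1,0)$ has a lift $F_j$ through each $o_j$. Before blowing up, $F_j$ meets each of $h^\pm$ once. So in $W$ it has square $-1$, and meets $h^+$ if $j$ is even and $h^-$ if $j$ is odd. Put
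\[
(f^-,f^+,g^-,g^+)=(F_0,F_1,F_2,F_3),\qquad (c^+,c^-,d^+,d^-)=(E_0,E_1,E_2,E_3),
\]
and let $D$ be the union of these fourteen curves. Equal small blow-ups of the pullback of $H$ give a balanced K\"ahler form.

Let $\bar D$ be the total transform of the image of $D$ in $\C^2/V$. The image has multiplicity six at $o_0,\dots,o_3$ and five at the other $o_j$, so $K_W+D=\bar D-4\sum E_j$. This class is even, because the curves $x^\pm,y^\pm$ contribute the pullback of $2H$, and the other elliptic curves come in parallel pairs.

There are $k$ corners of each of the types $xx,yy$. There is one corner of each of the types
\[
ch,\ hc,\ dh,\ hd,\quad cf,\ fc,\ dg,\ gd,\quad hf,\ fh,\ hg,\ gh,
\]
and one of each type $st$ and $ts$ with $s\in\{x,y\}$ and $t\in\{c,\bar c,d,\bar d\}$. The following faces use all $2k+28$ corners once.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
\text{faces}&\text{weights}\\ \hline
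chf,\quad dgh,\quad cxx,\quad dxx&(1,1,1)\\
dhcy&(0,\,24r-7,\,0,\,7-24r)\\
c\bar xc\bar y&(0,\,6-12r,\,0,\,12r-6)\\
d\bar xd\bar y&(0,0,0,0)\\
cfhgdyy&(0,1,1,1,0,0,0)\\
x^5,\quad x^{13},\quad y^{19}&\Phi_\ell\\
x^3,\ x^{21},\ y^3,\ y^{21},\ \text{each taken }r-1\text{ times}&\Phi_\ell
\end{array}
\]
Here $\Phi_\ell=(\ell-2,1,2,\dots,2,1)$ has length $\ell$ and sum $3\ell-6$. For odd $\ell$ it satisfies (P1) with $v_1=(1,0)$ and $v_j=(-1)^j(\ell-j,1)$ for $2\le j\le\ell$. The other rows satisfy (P1) since $L(1)^3=L(0)L(a)L(0)L(-a)=I$ for every $a$. The weights of each of $c,d,f,g$ add up to $2$, and those of $h$ to $3+24r-7=k$. For $x$ and $y$ the totals are
\[
4+(6-12r)+(60r-18)\quad\text{and}\quad(7-24r)+(12r-6)+(60r-9),
\]
both equal to $2k$. This proves (P2). Lemma~\ref{lem:numbers} gives $\eu=3k+20=72r+8$ and $3\sigma=-3k+5k+8=48r$.

Let $T$ be the central torus of the face of length seven. The faces of length at most four express $c,d,y,h,f,g$ in turn as powers of $x$. So the group of the pattern stays finite when any one face with $\ell>4$ is omitted. It stays trivial when the face of $T$ is omitted, by the relators $x^5$ and $x^{13}$.

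Put $\gamma=(0,1+i)$ and choose $A_g=-I$, $A_h=-I$ and
\[
A_x\gamma=\bigl(k,\tfrac k2(1-i)\bigr),\qquad A_y(k,k)=(i-1,1+i),\qquad A_f(i-1,0)=(1,0).
\]
These vectors are again primitive in the groups of their curves, the two involving $k$ because they have $\varphi=k$. By Lemma~\ref{lem:spin} we can realize these choices with $U'_r$ spin. Let $R$ be the rim torus over a curve in $C_x$ in the class $\gamma$.

If the meridian of $x$ dies, then all meridians do, by $(*)$ applied to $cxx$, $c\bar xc\bar y$ and $cfhgdyy$ in turn. In $H_R$ the five meridians of the face $x^5$ are equal, and the relation (P1) at a weight one shows that three times this class is zero. So all meridians die in $H_R$. The maps $A_g$ and $A_h$ kill two complementary subspaces of $V\otimes\Q$, whence $H_R=0$. Lemma~\ref{lem:essential} and Proposition~\ref{prop:symplectic} make $U'_r$, $R$ and $T$ symplectic.

Let $G$ be the quotient of $\pi_1(U'_r\setminus T)$ by $\pi_1(R)$. The meridian of $x$ lies on $R$, so all meridians die. The vectors $\gamma$ and $A_x\gamma$ die, hence so does $(k,k)=A_x\gamma+\frac k2\gamma$. Next $(i-1,1+i)$ dies. Subtracting $\gamma$ kills $(i-1,0)$, and then $(1,0)$ dies. As $(1,0)$, $(i,0)$, $\gamma$ and $(k,k)$ generate $V$, we conclude that $G=1$.
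\end{proof}

\section{Proofs of Theorem~\ref*{thm:main} and its corollary}\label{sec:proof}

Call a minimal symplectic $4$--manifold a \emph{block} if it contains a symplectic torus of square zero with the following property. The meridian and one circle of a basis of the torus die in the exterior, and the other circle generates the group of the exterior. We use three known kinds of blocks, with $j\ge0$ arbitrary.
\begin{itemize}
\item Baykur constructs minimal spin symplectic manifolds $Y_j$ with $(\eu,\sigma)=(8+4j,0)$, each containing a symplectic torus of square zero with simply connected exterior~\cite[Lemma~4.1 and the proofs of Theorem~1 and Corollary~1]{Baykur}.
\item Baldridge and Kirk~\cite[Theorem~3.1 and Section~3.3]{BK} describe a symplectic manifold $B$ with $(\eu,\sigma)=(5,-1)$, called $B_{0,0,1}$ there. It is one Luttinger surgery away from a minimal exotic $\CP\#_2\CPb$ modeled on that of~\cite{APodd}. It contains a Lagrangian torus such that both $B$ and the exterior have fundamental group $\Z$, generated by a circle of the torus.
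\item There are minimal telescoping triples with $(\eu,\sigma)=(6+4j,-2)$~\cite{ABBKP}. Such a manifold has $\pi_1=\Z^2$ and contains disjoint, homologically independent Lagrangian tori $T_1,T_2$ whose removal does not change $\pi_1$. The torus $T_1$ carries a summand $\Z$, and $T_2$ carries the whole group. Luttinger surgery on $T_2$ along a generator of a complementary summand gives a manifold $Z_j$.
\end{itemize}
Luttinger surgery preserves minimality~\cite{HoLi}. The Lagrangian tori in $B$ and $Z_j$ have trivial meridians, so they are essential and become symplectic after a perturbation~\cite[Lemma~1.6]{Gompf}. Thus $Y_j$, $B$ and $Z_j$ are blocks.

\begin{lemma}\label{lem:models}
Every $M$ in Theorem~\ref{thm:main} is homeomorphic to a minimal symplectic $4$--manifold $X$ containing a symplectic torus $T$ of square zero with simply connected exterior.
\end{lemma}

\begin{proof}
Sum $U_k$ with one or two blocks along parallel copies of $R$. Match the circle of Proposition~\ref{prop:odd} with the circle that dies in the block. In the resulting manifold $X$ the meridians of the copies of $R$ die, and the blocks add no generators. So $\pi_1(X\setminus T)$ is a quotient of $\pi_1(U_k\setminus T)$ in which a normal generator dies, and it is trivial. By Usher's theorem~\cite{Usher}, $X$ is minimal. Since $\eu$ and $\sigma$ add under torus sums, we obtain the following values for each $\sigma>0$.
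\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c}
\sigma\bmod4&k&\text{blocks}&\eu(X)\\ \hline
3&\sigma&Y_j&4\sigma+17+4j\\
2&\sigma+1&B,\ Y_j&4\sigma+26+4j\\
1&\sigma+2&Z_j&4\sigma+23+4j\\
0&\sigma+3&B,\ Z_j&4\sigma+32+4j
\end{array}
\end{equation}
These include all pairs with $\eu\ge4\sigma+29$ and $\eu+\sigma\equiv0\pmod4$, that is, with $b_2^+$ odd. Every spin structure on $T^3$ bounds a spin manifold with signature divisible by eight. By Rokhlin's theorem, the exterior of the tori in $U_k$, which has odd signature, is therefore not spin. So $X$ is not spin.

For (ii), sum $U'_r$ along $R$ with $Y_j$, choosing the framing so that the spin structures match~\cite[Proposition~1.2]{Gompf}. This kills all of $\pi_1(R)$, so $\pi_1(X\setminus T)=1$ by Proposition~\ref{prop:even}. The sum is spin, hence minimal, and has $\sigma=16r$ and $\eu=72r+16+4j$. These are the invariants of $M$ for $n=25r+7+2j$. In both cases Freedman's theorem~\cite{Freedman} gives the homeomorphism.
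\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X_J$ be obtained by knot surgery on $T\subset X$ with a knot $J$. It is homeomorphic to $X$, and its Seiberg--Witten invariant is
\begin{equation}\label{eq:FS}
\SW_{X_J}=\SW_X\cdot\Delta_J(e^{2[T]}),
\end{equation}
where $\Delta_J$ is the symmetrized Alexander polynomial~\cite{FS,FSlectures}. Since $b_2^+$ and $b_2^-$ both exceed one, this holds with either orientation. With the given orientation $\SW_X\ne0$ by~\cite{Taubes}. Every diffeomorphism between these manifolds preserves orientation, as $\sigma>0$.

If $J$ is the $(2,2j+1)$ torus knot with $j\ge1$, then $X_J$ is symplectic and minimal~\cite{FS,Usher}, hence irreducible~\cite{HK}. By~\eqref{eq:FS} two of its basic classes differ by at least $4j$ times $[T]$. A single manifold has only finitely many basic classes, so we get infinitely many diffeomorphism types.

Next let $J$ be a twist knot with $\Delta_J(t)=jt-(2j-1)+jt^{-1}$ and $j\ge2$. Order the basic classes of $X_J$, for either orientation, by a generic real linear functional. If there are any, the top coefficient is a nonzero multiple of $j$. So these manifolds also represent infinitely many diffeomorphism types. If $X_J$ had a symplectic form, we could take its class to be generic. The top coefficient for this functional would be that of the canonical class, which is $\pm1$~\cite{Taubes,TaubesGr}. Hence $X_J$ is not symplectic.

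It remains to see that such an $X_J$ is irreducible. As $\SW_{X_J}\ne0$, one summand of any connected sum decomposition has $b_2^+=0$. If it is not a homotopy sphere, Donaldson's theorem and the blow-up formula show that $e^E+e^{-E}$ divides $\SW_{X_J}$ for a class $E$ of square $-1$. Since $E$ and $[T]$ are linearly independent, this factor is coprime to $\Delta_J(e^{2[T]})$, so it divides $\SW_X$. Then $K_X-2aE$ is a basic class of $X$ for some $a\ne0$. By~\cite{TaubesGr} the class $aE$ is represented by an embedded symplectic surface whose components of negative square are $(-1)$-spheres. As $(aE)^2<0$, this contradicts the minimality of $X$.
\end{proof}

\begin{corollary}\label{cor:smaller}
For every $j\ge0$, the conclusion of Theorem~\ref{thm:main} also holds for $\#_m\CP\#_n\CPb$ when $(m,n)$ is $(10j+13,\,6j+11)$, $(10j+13,\,6j+12)$ or $(10j+15,\,6j+12)$.
\end{corollary}

\begin{proof}
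Sum $U_{4j+3}$ with the single block $B$, $Z_0$ or $Y_0$, respectively, and repeat the two proofs above.
\end{proof}

\end{document}
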